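\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{A short proof that oriented odd cycles are avoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph $F$ is \emph{avoidable} if a large enough minimum out-degree guarantees an $F$-free subdigraph of any prescribed minimum out-degree. Christoph, Janzer, Petrova and Steiner proved this for the orientations of $C_3$ and $C_5$, and two recent papers extend their theorem to all digraphs without a height function. We give a shorter proof. Its main step shows that, after giving up a constant factor in the minimum out-degree, one can partition the vertices into any fixed number of feedback vertex sets. This takes one vertex ordering and one application of the local lemma, and the rest is greedy coloring. The argument gives linear bounds and also covers the general result.
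\end{abstract}

\section{Introduction}
In 1983, Thomassen~\cite{girth} conjectured that a graph of sufficiently large minimum degree always has a subgraph whose minimum degree and girth are both large. K\"uhn and Osthus~\cite{KO} obtained girth six, and the general case is open.

Christoph, Janzer, Petrova and Steiner~\cite{CJPS} posed the corresponding problem for out-degrees. They call a digraph $F$ \emph{avoidable} if for each $k\in\mathbb N$ there is a number $d_F(k)$ such that every digraph $D$ with $\delta^+(D)\ge d_F(k)$ has an $F$-free subdigraph $H$ with $\delta^+(H)\ge k$. In an undirected graph, a maximum cut disposes of all odd cycles at once. Digraphs offer no such shortcut, because large minimum out-degree does not even force a directed cycle of even length~\cite{even}. The main theorem of~\cite{CJPS} deals with the two shortest odd cycles.

\begin{theorem}[Christoph, Janzer, Petrova and Steiner~\cite{CJPS}]\label{thm:main}
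Any digraph obtained by orienting $C_3$ or $C_5$ is avoidable.
\end{theorem}

The original proof excludes all these orientations simultaneously, with a bound polynomial in $k$. It treats the directed ones by a theorem of Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR}, three others by refining a coloring of Alon~\cite{splitting}, and the last one by a separate probabilistic argument. The purpose of this paper is to give a short proof which does not distinguish between orientations, or between lengths.

\begin{theorem}\label{thm:odd}
Let $q\ge 2$ and let $d$ be sufficiently large in terms of $q$. Every digraph $D$ with $\delta^+(D)\ge d$ has a spanning subdigraph $H$ with $\delta^+(H)\ge d/(q2^{q+1})$ whose underlying graph has no odd cycle of length less than $q$.
\end{theorem}

The case $q=6$ yields Theorem~\ref{thm:main}, with $d_F(k)=\max\{768k,6000\}$.

The avoidability of all oriented odd cycles was conjectured in~\cite{CJPS} and has recently been proved in a stronger form. A \emph{height function} of $F$ is a map $h:V(F)\to\mathbb Z$ that increases by exactly one along each arc. Lei, Wang, Xu and Yang~\cite{LWXY1} showed that no digraph with a height function is avoidable. The converse was established by the same authors~\cite{LWXY2} and by Christoph and Steiner~\cite{CS}, who also obtained a linear bound. Our argument recovers this result with a few additional lines.

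\begin{theorem}[\cite{CS}, see also~\cite{LWXY2}]\label{thm:height}
Every digraph $F$ without a height function is avoidable, with $d_F(k)=O_F(k)$.
\end{theorem}

The proof in~\cite{LWXY2} starts from the theorem of~\cite{DKMR} and builds vectors of colors by an induction through auxiliary contracted digraphs. The proof in~\cite{CS} is the simplest earlier one we know, and the closest to ours. It passes to a strong component, assigns levels to the vertices using the stationary distribution of the random walk, and groups the levels into blocks. A coloring is then extended from block to block, each extension combining a greedy phase with the local lemma. This is repeated for $q$ different groupings.

From~\cite{CS} we take the plan of finding $q$ disjoint vertex sets such that the digraph is suitably colored after the removal of any one of them. Our contribution is Lemma~\ref{lem:feedback}, which says that these sets can be taken to be feedback vertex sets. The colorings then only have to be found on acyclic digraphs, where this is immediate. We need no random walk, levels, blocks or extension lemma, and we use the local lemma once.

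The remaining ingredients have known sources. Combining a random cyclic coloring with the local lemma goes back to Alon and Linial~\cite{AL}, and is also done in~\cite{CS}. A degeneracy ordering is used to limit dependencies in~\cite[Lemma~4.5]{CJPS}. The greedy coloring of acyclic digraphs in Lemma~\ref{lem:greedy} appears, for two colors, in the work of Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{majority}.

\section{Notation and preliminaries}
Digraphs are finite and non-empty and have no loops or parallel arcs. Two opposite arcs are allowed, and they form a directed cycle. We write $d_D^+(v)$ for the out-degree of $v$ in $D$ and $\delta^+(D)$ for the minimum out-degree. A \emph{feedback vertex set} is a set of vertices that meets every directed cycle. As in~\cite{CS}, an arc $(u,v)$ is \emph{compatible} with a coloring $\phi$ of the vertices by elements of $\mathbb Z_m$ if $\phi(v)=\phi(u)+1$.

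We rely on two standard facts only, both of which can be found in~\cite{AS}.

\begin{lemma}[Lov\'asz Local Lemma~\cite{EL}]\label{lem:LLL}
Consider finitely many events, each determined by a specified subset of a family of independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $\Delta$ of the events, itself included. If $ep\Delta\le 1$, then there is an outcome in which all the events fail.
\end{lemma}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
If $Y$ is a sum of independent $\{0,1\}$-valued random variables and $\mathbb E[Y]\ge\mu>0$, then $\Pr[Y<\mu/2]\le e^{-\mu/8}$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}
We first look for a $q$-coloring in which every directed cycle sees all colors. It would be enough to color randomly by $\mathbb Z_q$ and keep the compatible arcs, but unbounded in-degrees prevent the use of the local lemma. However, a cycle sees all colors as soon as $q-1$ consecutive arcs on it are compatible. We therefore order the vertices and constrain only the arcs leading up to the last vertex of each cycle. For a suitable ordering, few such arcs enter any one vertex.

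\begin{lemma}\label{lem:feedback}
Let $q,d\ge 2$ be integers such that
\begin{equation}\label{eq:large}
e\,d^{2q+2}\le e^{d/(8q)}.
\end{equation}
Every digraph $D$ with $\delta^+(D)\ge d$ has a spanning subdigraph $H$ with $\delta^+(H)\ge d/(2q)$ whose vertex set can be partitioned into $q$ feedback vertex sets of $H$.
\end{lemma}

\begin{proof}
We may assume that all out-degrees in $D$ equal $d$. Let $R(u)$ be the set of vertices reachable from $u$ by a directed walk of length at most $q-1$, including $u$ itself. Then $|R(u)|\le 1+d+\dots+d^{q-1}\le d^q$. By double counting, every non-empty $U\subseteq V(D)$ contains a vertex $z$ that lies in $R(u)$ for at most $d^q$ vertices $u\in U$. Starting with $U=V(D)$, place such a vertex last, remove it from $U$, and repeat. This gives a linear order $\preceq$ on $V(D)$ such that
\begin{equation}\label{eq:order}
|\{u : u\preceq z \text{ and } z\in R(u)\}|\le d^q\qquad\text{for every } z\in V(D).
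\end{equation}
Call an arc $(u,v)$ \emph{marked} if there is some $z\in R(u)\cap R(v)$ with $u\preceq z$. At most $d^{2q}$ marked arcs enter any vertex $v$, since there are at most $d^q$ choices for $z\in R(v)$ and then, by~\eqref{eq:order}, at most $d^q$ choices for $u$.

Give each vertex $v$ an independent uniformly random color $\phi(v)\in\mathbb Z_q$. Obtain $H$ from $D$ by deleting every marked arc that is not compatible with $\phi$.

Let $C$ be a directed cycle of $H$, and let $z$ be its last vertex under $\preceq$. Take the directed walk $u_1,\dots,u_q=z$ along $C$, winding around $C$ more than once if necessary. For each $i$ we have $u_i\preceq z$ and $z\in R(u_i)$, so all arcs of this walk are marked. They belong to $H$, so they are compatible, and $u_1,\dots,u_q$ receive all $q$ colors. Thus every color class is a feedback vertex set of $H$.

It remains to control the out-degrees. Let $B_u$ be the event that $d_H^+(u)<d/(2q)$. Given $\phi(u)$, the $d$ arcs leaving $u$ survive independently, each with probability $1/q$ or $1$. Hence $\Pr[B_u]\le e^{-d/(8q)}$ by Lemma~\ref{lem:chernoff}. The event $B_u$ is determined by the colors of $u$ and of the heads of the marked arcs leaving $u$. So each event involves at most $d+1$ colors, and the color of each vertex is involved in at most $d^{2q}+1$ events. As $(d+1)(d^{2q}+1)\le d^{2q+2}$, Lemma~\ref{lem:LLL} and~\eqref{eq:large} give a coloring for which no $B_u$ occurs.
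\end{proof}

Outside a feedback vertex set, a greedy choice of colors makes a fixed proportion of the out-arcs of every vertex compatible. For Theorem~\ref{thm:main} we need only the case $m=2$.

\begin{lemma}\label{lem:greedy}
Let $m\ge2$ and let $X$ be a feedback vertex set of a digraph $H$. Then $H$ has a spanning subdigraph $H'$ with $\delta^+(H')\ge\delta^+(H)/m$ such that all arcs of $H'-X$ are compatible with some coloring $\psi:V(H)\setminus X\to\mathbb Z_m$.
\end{lemma}

\begin{proof}
Since $H-X$ is acyclic, we can process its vertices so that each comes after all its out-neighbors in $H-X$. On reaching $u$, choose $\psi(u)$ so that $\psi(u)+1$ is a most frequent color among these out-neighbors (arbitrarily if there are none), and delete the incompatible arcs from $u$ to them. Every vertex keeps at least a $1/m$ fraction of its out-arcs.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:main}]
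Let $d$ be large enough for~\eqref{eq:large}. Lemma~\ref{lem:feedback} gives a spanning subdigraph of minimum out-degree at least $d/(2q)$ and a partition into feedback vertex sets $X_1,\dots,X_q$. These remain feedback vertex sets when arcs are deleted, so we can apply Lemma~\ref{lem:greedy} with $m=2$ to each of them in turn. The resulting digraph $H$ has $\delta^+(H)\ge d/(q2^{q+1})$, and $H-X_i$ is bipartite for every $i$. Every odd cycle in the underlying graph of $H$ therefore meets all of $X_1,\dots,X_q$, and so has length at least $q$. This proves Theorem~\ref{thm:odd}.

For $q=6$, condition~\eqref{eq:large} reads $1+14\ln d\le d/48$, which holds for all $d\ge6000$. Taking $d=\max\{768k,6000\}$, we obtain a subdigraph of minimum out-degree at least $k$ that contains no orientation of $C_3$ or $C_5$.
\end{proof}

\section{Digraphs without a height function}
For the general result we use $q$ colors in place of two. The passage from a cyclic coloring to a height function is the one used in~\cite{CS}.

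\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $q=|V(F)|+1$, let $d\ge 2q^{q+1}k$ satisfy~\eqref{eq:large}, and let $\delta^+(D)\ge d$. Apply Lemma~\ref{lem:feedback} to $D$, and then Lemma~\ref{lem:greedy} with $m=q$ to each of the sets $X_1,\dots,X_q$ in turn. We get a subdigraph $H$ with $\delta^+(H)\ge k$, and colorings $\psi_i$ by $\mathbb Z_q$ such that all arcs of $H-X_i$ are compatible with $\psi_i$.

Suppose that $H$ contains a copy of $F$. As it has fewer than $q$ vertices, this copy misses some $X_i$, and $\psi_i$ omits some color $a$ on it. For each vertex $v$ of the copy, let $h(v)\in\{1,\dots,q-1\}$ represent $\psi_i(v)-a$. Along each arc, $h$ increases by one modulo $q$. Since $h$ takes values in $\{1,\dots,q-1\}$, it increases by exactly one. So $F$ has a height function, a contradiction.
\end{proof}

\section{Open questions}
Lemma~\ref{lem:feedback} already excludes all directed cycles of length less than $q$, and it costs only a factor $2q$ in the out-degree. The exponential factor in Theorem~\ref{thm:odd} comes entirely from the $q$ rounds of greedy coloring. We do not know whether it is necessary.

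\begin{question}
Does Theorem~\ref{thm:odd} remain true if $q2^{q+1}$ is replaced by a polynomial in $q$?
\end{question}

\end{document}
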